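# Vortex Loops and Majoranas without Reflection Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the vortex-free ground state of Majoranas on a periodic cubic lattice, of side $L$ and dimension $d\ge2$, survives when the couplings have no symmetry. We obtain three exact results: i.) A multiscale argument shows that the ground state is vortex-free, with a fixed energy cost per vortex, for all couplings within $c(\log L)^{-1/(d-1)}$ of the homogeneous ones. ii.) For $d=2$, a diamagnetic inequality shows that the tolerance must vanish as $L\to\infty$. In particular, arbitrarily weak bond disorder produces a positive, exponentially small density of vortices. iii.) A loop expansion decides the ladder conjecture of Chesi, Jaffe, Loss, and Pedrocchi. It holds for open ladders and fails for closed ones.

## I. Introduction

### I.1 Motivation

Kitaev's solution of the honeycomb model [2] reduces a spin Hamiltonian to a family of quadratic Majorana Hamiltonians, one for each configuration of a $\mathbb Z_2$ gauge field. To finish such a solution one must find the configuration of lowest energy.

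The main rigorous tool is reflection positivity. Lieb [3] used it to solve the flux phase problem at half filling; see also Macris and Nachtergaele [4]. Chesi, Jaffe, Loss, and Pedrocchi [1, Theorem 2] treated Majoranas on a cubic lattice. They proved that if the couplings and a loop are symmetric under a reflection, then some minimizing configuration has no vortex in that loop. For homogeneous couplings in two dimensions, Goller and Porta [5] obtained an energy cost proportional to the number of vortices, and Zhang [6, §7] extended such a bound to continuous fluxes.

All these arguments need an exact symmetry, which a change in a single coupling can destroy. For arbitrary couplings, the determinant method of Lieb and Loss [7] gives the minimal energy only on special graphs, such as rings. In the physics literature on the honeycomb model, weak bond disorder is generally taken to leave the ground state vortex-free [8, 9]. Such a statement is hard to prove, because the Majorana spectrum has no gap.

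### I.2 Goals and Results

We study the Hamiltonians of [1] on a closed box of side $L$, and assume only that each coupling lies within $\epsilon$ of $1$. Our main result, Theorem 8, says that a configuration with $n$ vortices lies above the best vortex-free configuration by at least
$$n\left(\gamma-C\epsilon^{d-1}\log(2+L^d/n)\right),$$
where $\gamma>0$ depends only on $d$. So every minimizer is vortex-free on every plaquette once $\epsilon\le c(\log L)^{-1/(d-1)}$. For comparison, the homogeneous vortex cost combined with the norm of the perturbation allows only $\epsilon\le cL^{-d}$.

One might expect a tolerance independent of $L$. Theorem 11 shows that this is false for $d=2$: a perturbation of size $C/\log\log L$ can force a vortex into every minimizer. Thus the theorems of [1, 3] do not extend, uniformly in the volume, to approximately symmetric couplings. For weak random couplings, Corollary 12 places the vortex density between a positive constant and $e^{-c/\epsilon}$. We do not close the gap between $1/\log L$ and $1/\log\log L$.

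Finally we take up the conjecture in [1, §IX]. It asserts that spin ladders with couplings of one sign have vortex-free ground states, and that a closed spin ladder has the same ground-state energy as its fermionic representation. For open ladders the first assertion follows from the method of [7]. For closed ladders, Theorem 14 disproves both assertions.

### I.3 Organization of the Paper

In §II we define the model and treat homogeneous couplings. In §III we count low-energy modes in the presence of vortices. In §IV we remove the vortices one length scale at a time, and in §V we prove the main theorem. In §VI we construct weak perturbations that bind a vortex. Ladders are the subject of §VII, and §VIII states what remains open.

## II. Inhomogeneous Majorana Interactions on a Cubic Lattice

### II.1 The Lattice and the Hamiltonians

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$ and $L\ge8$ even. Distances refer to the supremum norm, and the distance to a set of plaquettes is the distance to their corners. The letters $c,C$ denote positive constants that depend only on $d$ and on any subscripts.

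Each site carries a Majorana $c_x=c_x^*$, with $\{c_x,c_y\}=2\delta_{xy}$. For couplings $0\le J_{(xy)}\le2$ and a configuration $u_{xy}=-u_{yx}=\pm1$ on the bonds, set
$$\widetilde H_u=\sum_{(xy)}J_{(xy)}\,u_{xy}\,ic_xc_y .\tag{II.1}$$
Let $A_{xy}=J_{(xy)}u_{xy}$ and $T(J,u)=iA$. Then $\|T\|\le4d$, and the ground-state energy is $E(J,u)=-\frac12\operatorname{Tr}|T(J,u)|$. With $D_\omega(u)=\det(\omega+A)>0$, the identity $\int_0^\infty\log(1+t^2/\omega^2)\,d\omega=\pi|t|$ gives
$$E(J,u)=-\frac1\pi\int_0^\infty\log\big(\omega^{-|\Lambda|}D_\omega(u)\big)\,d\omega .\tag{II.2}$$

### II.2 Vortex Loops

As in [1], a loop $\mathfrak C$ has the value $\widetilde{\mathfrak B}(\mathfrak C)=-\prod_{(xy)\in\mathfrak C}u_{xy}$. Gauge transformations $u_{xy}\mapsto g(x)u_{xy}g(y)$, with $g=\pm1$, preserve these values and the energy.

**Definition 1.** A *vortex* is a plaquette $p$ with $\widetilde{\mathfrak B}(\partial p)=-1$. The set of vortices is $V(u)$, and $u$ is *vortex-free* if this set is empty. A *minimizer* minimizes $E(J,\cdot)$ over all configurations. The minimum over vortex-free configurations is $E_{\rm free}(J)$.

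In the language of [3], vortex-free means flux $\pi$ through each plaquette. An example is
$$\bar u_{x,x+e_\nu}=(-1)^{x_1+\dots+x_{\nu-1}} .$$
On a box that contains no vortex and does not wrap around $\Lambda$, any configuration is gauge equivalent to $\bar u$. A vortex-free configuration on $\Lambda$ is equivalent to $\bar u$ with a periodic or antiperiodic boundary condition in each direction. For $J=1$ the corresponding $T^2$ is diagonal in momentum space, with eigenvalues
$$4\sum_{\nu=1}^d\sin^2k_\nu .\tag{II.3}$$

### II.3 Two Trace Estimates

Let $X,Y$ be hermitian matrices with spectra in an interval $I$. Their eigenvalue counting functions differ by at most the rank of $X-Y$. So for absolutely continuous $g$,
$$|\operatorname{Tr}g(X)-\operatorname{Tr}g(Y)|\le\operatorname{rank}(X-Y)\int_I|g'| .\tag{II.4}$$

Next let $u$ have $n\ge1$ vortices, let $v$ be vortex-free, and let $x$ lie at distance $r\ge1$ from $V(u)$. The two configurations are gauge equivalent on the cube of radius $r-1$ about $x$. A sum over closed walks then shows that $p(T(J,u))_{xx}=p(T(J,v))_{xx}$ for all polynomials $p$ of degree less than $2r$.

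Jackson's theorem [14] states that, on a fixed interval, $g$ can be uniformly approximated by a polynomial of degree $r\ge q$ with error $C_q\|g^{(q)}\|_\infty r^{-q}$. Hence, for $R\ge q>d$,
$$\sum_{\operatorname{dist}(x,V(u))\ge R}\big|g(T(J,u))_{xx}-g(T(J,v))_{xx}\big|\le C_q\,\|g^{(q)}\|_\infty\,nR^{d-q}.\tag{II.5}$$
For two vortex-free configurations the same argument applies at each site with $r=L/2$. For $L\ge2q$, the two traces then differ by at most $C_q\|g^{(q)}\|_\infty L^{d-q}$.

### II.4 Homogeneous Couplings and Reflection Positivity

Let $u^*$ be the vortex-free configuration that is antiperiodic in every direction. For $d=2$, bounds of the following kind appear in [5, 6]. We need all $d$, and we borrow from [6] the idea of comparing determinants at each $\omega$ and reading off the cost at large $\omega$.

**Proposition 2.** *There is $\gamma_0=\gamma_0(d)>0$ such that $E(1,u)-E(1,u^*)\ge\gamma_0|V(u)|$ for every $u$.*

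*Proof.* Fix $\omega>0$. Cut $\Lambda$ into halves $\Lambda_\pm$ by two parallel planes that contain no sites, and identify the halves by reflection. After a gauge transformation, $u_{xy}=1$ on every bond from $\Lambda_-$ to $\Lambda_+$. Let $M_\pm$ be the diagonal blocks of $\omega+A$, and let $G_\pm$ be the restrictions of $M_\pm^{-1}$ to the sites next to the planes. The Schur and Cauchy–Binet formulas give
$$\frac{D_\omega(u)}{\det M_-\det M_+}=\det(1+G_-G_+)=\sum_{|S|=|S'|}\det(G_-)_{SS'}\det(G_+)_{S'S}.$$
By the Schwarz inequality, $D_\omega(u)^2\le D_\omega(u^-)D_\omega(u^+)$, where $u^-$ and $u^+$ have diagonal blocks $(M_-,M_-^T)$ and $(M_+^T,M_+)$.

The vortices of $u^\pm$ are exactly those of $u$ inside $\Lambda_\pm$, together with their mirror images. Take a maximizer $u$ of $D_\omega$ with as few vortices as possible. Both $u^\pm$ are maximizers, and if the planes cut a vortex of $u$, one of them has fewer vortices than $u$. Every plaquette is cut by some pair of planes, so $u$ is vortex-free.

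If $2\cosh a=2+m^2$, the product of $m^2+4\sin^2k_\nu$ over $k_\nu$ is $(2\cosh(La/2)\mp2)^2$, with the lower sign in the antiperiodic case. By (II.3), it follows that $D_\omega(u)\le D_\omega(u^*)$ for all $u$ and $\omega$.

Now let $u$ have $n\ge1$ vortices, and put $t_m=\operatorname{Tr}T(1,u)^{2m}-\operatorname{Tr}T(1,u^*)^{2m}$. Then $t_1=0$. Eight closed walks of length four go around each plaquette, so $t_2=16n$. Only sites within distance $m$ of a vortex contribute to $t_m$, so $|t_m|\le C^mn$. For $\omega$ above a constant, expansion of the logarithm gives
$$\log D_\omega(u^*)-\log D_\omega(u)=4n\omega^{-4}+O(n\omega^{-6})\ge2n\omega^{-4}.$$
The left side is non-negative for all other $\omega$, so (II.2) proves the claim. ∎

## III. Low-Energy Modes

### III.1 A Local Count

For a hermitian operator $X$ on $\ell^2(\Lambda)\otimes\mathbb C^K$ and an energy $\mu$, define the local density of low-energy modes by
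$$\rho_X(x)=K^{-1}\operatorname{tr}\,\mathbf 1_{[-\mu,\mu]}(X)_{xx}.$$

**Proposition 3.** *Let $1/L\le\mu\le1/2$. Let $F\subset\Lambda$ contain the corners of all vortices of $u$, and put $s(x)=\min\{1/\mu,\,1+\operatorname{dist}(x,F)\}$. Suppose that the blocks $X_{xy}$ vanish except on bonds, where $\|X_{xy}-iu_{xy}\|\le a/s(x)$. Then for $B\subset\Lambda$,*
$$\sum_{x\in B}\rho_X(x)\le C_a\big(\mu^d|B^+|+|F|\log(1/\mu)\big),\tag{III.1}$$
*where $B^+$ is the set of sites within distance $1/\mu$ of $B$.*

*Proof.* The function $s$ is $1$-Lipschitz. Let $Q_x$ be the cube of radius $s(x)/8$ about $x$, and let $m=\max_x\sum_{y\in Q_x}\rho_X(y)$. We first show that $m\le C_a$. Let $x$ attain the maximum, and write $s=s(x)$. We may assume $s\ge24$, since $\rho_X\le1$.

The cube $Q'$ of radius $s/3$ about $x$ contains no vortex and does not wrap. Choose a gauge with $u=\bar u$ on $Q'$, and put $T_0=T(1,\bar u)$. On $Q'$ one has $s(y)\ge2s/3$, so $C$ of the cubes $Q_y$ cover $Q'$.

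Take $0\le\eta\le1$ with Lipschitz constant $8/s$, equal to $1$ on $Q_x$ and to $0$ beyond distance $s/4$ from $x$. Let $\psi$ be an eigenvector of $X$ with eigenvalue in $[-\mu,\mu]$. Since $\mu\le1/s$,
$$\|T_0\eta\psi\|=\big\|\eta X\psi+\eta(T_0-X)\psi+[T_0,\eta]\psi\big\|\le C_as^{-1}\|\mathbf 1_{Q'}\psi\| .$$
For $t\ge1$, let $\Pi$ be the spectral projection of $T_0$ for $[-t/s,t/s]$. Then
$$\|\eta\psi\|^2\le\|\Pi\eta\psi\|^2+C_at^{-2}\|\mathbf 1_{Q'}\psi\|^2 .$$
By (II.3) and $s\le L$, one has $\Pi_{yy}\le C(t/s)^d$. Sum over an orthonormal basis of the eigenvectors $\psi$ and divide by $K$. This gives $m\le Ct^d+C_at^{-2}m$, and a large fixed $t$ yields $m\le C_a$.

A site $y$ belongs to $Q_x$ whenever $|x-y|\le s(y)/9$. Thus $\sum_{x:\,y\in Q_x}s(x)^{-d}\ge c$, and the left side of (III.1) is at most $Cm\sum_{x\in B^+}s(x)^{-d}$. The sites with $s(x)=1/\mu$ contribute at most $\mu^d|B^+|$ to this sum. The others contribute at most $|F|\sum_{|x|<1/\mu}(1+|x|)^{-d}\le C|F|\log(1/\mu)$. ∎

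### III.2 Intermediate Energies

From here through §V, assume that $|J_{(xy)}-1|\le\epsilon\le1/2$ on all bonds. Fix a configuration $u$ with $n\ge1$ vortices, and set
$$\mu=\max\{\epsilon,1/L\},\qquad \Delta_J^v[g]=\operatorname{Tr}g(T(J,v))-\operatorname{Tr}g(T(J,u)).$$
Fix a smooth even function $0\le\zeta\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$. The function $\phi_\omega(t)=|t|\,\zeta(t/\omega)$ is the part of $|t|$ below energy $\omega$.

**Proposition 4.** *For vortex-free $v$ and $\mu\le\lambda\le1/2$,*
$$|\Delta_J^v[\phi_\lambda-\phi_\mu]|\le C\lambda^{1/2}n,\qquad|\Delta_1^v[\phi_\lambda]|\le C\lambda^{1/2}n .$$

*Proof.* Write $\phi_\lambda-\phi_\mu=\int_\mu^\lambda g_\omega\,d\omega/\omega$, where $g_\omega=\omega\,\partial_\omega\phi_\omega$. This function is smooth, is supported in $[-\omega,\omega]$, and satisfies $\|g_\omega^{(q)}\|_\infty\le C_q\omega^{1-q}$.

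Take $q=2d^2+d$ and $R=q\,\omega^{-1-1/(2d)}$. By (II.5), the sites at distance at least $R$ from $V(u)$ contribute at most $C\omega n$ to $|\Delta_J^v[g_\omega]|$. For the remaining sites, apply Proposition 3 at energy $\omega$ to both operators, with $a=1$ and with $F$ the set of corners of $V(u)$. These sites contribute at most
$$C\omega\big(\omega^dR^dn+n\log(1/\omega)\big)\le C\omega^{1/2}n .$$
Integration gives the first bound.

For $J=1$ we may take $\mu=1/L$. Proposition 3 with $B=\Lambda$ gives $|\Delta_1^v[\phi_{1/L}]|\le CnL^{-1}\log L\le C\lambda^{1/2}n$, and the second bound follows. ∎

## IV. Removal of the Vortices

Below energy $\epsilon$ the perturbation can change the spectrum completely. To control this range we compare $u$ with a vortex-free configuration by a slowly varying twist, in the spirit of Lieb, Schultz, and Mattis [11]. Our twist takes values in an auxiliary Clifford algebra.

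### IV.1 Coarse-Grained Configurations

The following construction is a lattice analogue of the Federer–Fleming deformation [10]. Let $M=\lceil\log_2L\rceil$, and for $0\le k\le M$ let
$$Z_k=\{\lfloor j2^{k-M}L\rfloor:j\in\mathbb Z\}.$$
These sets are $L$-periodic and decrease from $Z_0=\mathbb Z$ to $Z_M=L\mathbb Z$. The gaps of $Z_k$ lie between $2^{k-1}$ and $2^k$.

Choose $z\in\Lambda$ uniformly at random, and denote the average over $z$ by $\mathbb E$. Let $\pi_k$ round each coordinate $x_\nu$ down to $z_\nu+Z_k$, and call its fibers *$k$-blocks*. Let $W_k$ be the set of vortices of $u$ whose $d-2$ constant coordinates $x_\nu$ all lie in $z_\nu+Z_k$. Then
$$W_{k+1}\subset W_k,\qquad\mathbb E|W_k|\le C\,2^{-k(d-2)}n .\tag{IV.1}$$

**Proposition 5.** *There are configurations $u=u^{(0)},\dots,u^{(M)}$, with $u^{(M)}$ vortex-free, such that for $k<M$:*

*(a) The corners of any vortex of $u^{(k)}$ lie in four different $k$-blocks, and within distance $2^{k+1}$ of $W_k$.*

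*(b) If $u^{(k)}_{xy}\ne u^{(k+1)}_{xy}$, then $x$ and $y$ lie in different $k$-blocks, and within distance $2^{k+1}$ of $W_k$.*

*Proof.* Write $u=\sigma\bar u$ and extend $\sigma$ periodically to $\mathbb Z^d$. The vortices are the plaquettes around which the product of $\sigma$ is $-1$. Let $\sigma_k(xy)$ be the product of $\sigma$ along the straight segment from $\pi_kx$ to $\pi_ky$. Let $g_k(x)$ be its product along the path from $\pi_{k+1}x$ to $\pi_kx$ that changes the coordinates in order. Define
$$u^{(k)}_{xy}=\bar u_{xy}\,\sigma_k(xy)\prod_{j<k}g_j(x)g_j(y).$$

The image of a plaquette under $\pi_k$ is degenerate unless its corners lie in four blocks. In that case the image is a rectangle of the grid $z+Z_k^d$. The plaquette is a vortex of $u^{(k)}$ exactly when this rectangle contains an odd number of elements of $W_k$. This proves (a). For $k=M$, opposite sides of the rectangle cancel by periodicity, so $u^{(M)}$ is vortex-free.

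The sign $u^{(k)}_{xy}u^{(k+1)}_{xy}$ is the product of $\sigma$ along the closed path
$$\pi_{k+1}x\to\pi_kx\to\pi_ky\to\pi_{k+1}y\to\pi_{k+1}x .$$
This product is $1$ if $\pi_kx=\pi_ky$. In general the path follows lines of the grid $z+Z_k^d$. Modulo two, it bounds a union of grid rectangles lying within distance $2^{k+1}$ of $x$ and $y$. This proves (b). ∎

Put $v=u^{(M)}$ and $\tau_k(xy)=u^{(k)}_{xy}v_{xy}$. By (b), $\tau_k=1$ inside each $k$-block. Let $B_k$ be the set of sites within distance $2^{k+5}$ of $W_k$. Let $S_k$ be the set of bonds that meet $B_k$ and join different $k$-blocks. Each element of $W_k$ accounts for at most $C2^{k(d-1)}$ such bonds, and for at most $C2^{k(d-2)}$ vortices of $u^{(k)}$. So (IV.1) gives
$$\mathbb E|S_k|\le C2^kn,\qquad\mathbb E|V(u^{(k)})|\le Cn .\tag{IV.2}$$

### IV.2 A Slowly Varying Unit Vector

**Proposition 6.** *For each $k<M$ there is a map $\xi$ from $\Lambda$ to the unit sphere of a finite-dimensional real Euclidean space such that, on every bond $(xy)\notin S_k$,*
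$$|\xi(x)-\tau_k(xy)\,\xi(y)|\le C\sum_{j=k}^{M-1}2^{-j}\,\mathbf 1_{B_j}(x).\tag{IV.3}$$

*Proof.* For $k<j<M$, let $\eta_j(x)$ be $(2^{j-3}-|x|)_+$, normalized in $\ell^2(\Lambda)$. Define a unit vector $m_j(x)\in\ell^2(\Lambda)$ as follows. Its component at $x'$ is $\eta_j(x-x')$ times the product of $\tau_j$ along the shortest path from $x'$ to $x$ that changes the coordinates in order.

Suppose $\operatorname{dist}(x,W_j)\ge2^{j+2}$. By Proposition 5(a), products of $\tau_j$ in the cube of radius $2^{j-3}+1$ about $x$ depend only on the endpoints of the path. So for a neighbor $y$ of $x$,
$$|m_j(x)-\tau_j(xy)\,m_j(y)|\le C2^{-j}.\tag{IV.4}$$
For $j=k$ take instead $m_k=1\in\mathbb R$. Then (IV.4) holds on every bond inside a $k$-block.

Let $\theta_j$ equal $\pi/2$ within distance $2^{j+3}$ of $W_j$, vanish beyond distance $2^{j+4}$, and be linear in the distance in between. Define
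$$\xi_M=1,\qquad\xi_j=(\cos\theta_j)\,\xi_{j+1}\oplus(\sin\theta_j)\,m_j,\qquad\xi=\xi_k .$$
We prove (IV.3) for $\xi_j$ and $\tau_j$, with the sum starting at $j$, by downward induction. For $j=M$ the left side vanishes. For $k<j<M$ we claim the bound on bonds with $\operatorname{dist}(x,W_j)\ge2^{j+2}$, and for $j=k$ on bonds outside $S_k$. On each of these bonds, either (IV.4) holds or $\theta_j$ vanishes at both ends.

If $\operatorname{dist}(x,W_j)<2^{j+3}$, then $\theta_j=\pi/2$ at both ends, and (IV.4) suffices. Otherwise $\tau_j(xy)=\tau_{j+1}(xy)$ by Proposition 5(b), and the induction hypothesis applies because $W_{j+1}\subset W_j$. The left side of (IV.3) then grows by at most $C2^{-j}\mathbf 1_{B_j}(x)$ in the step from $j+1$ to $j$. ∎

### IV.3 The Lowest Energies

**Proposition 7.** *There is a vortex-free $v$ such that*
$$\Delta_J^v[\phi_\mu]\ge-Cn\big(\mu^{1/4}+\mu^{d-1}\log(2+L^d/n)\big).$$

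*Proof.* It suffices to prove the bound on average over $z$, with $v=u^{(M)}$. Choose $k$ with $\mu^{-2/3}\le2^k<2\mu^{-2/3}$. Then $k<M$.

**The Twist.** Take $\xi$ from Proposition 6. Represent one auxiliary Majorana $a_\alpha$ for each component of $\xi$ on a space $\mathbb C^K$. The matrices $\Gamma_x=\sum_\alpha\xi_\alpha(x)a_\alpha$ are hermitian and unitary. If $\delta_{xy}$ denotes the left side of (IV.3), the Clifford relations give
$$\|\tau_k(xy)\Gamma_x\Gamma_y-1\|=\delta_{xy},\qquad K^{-1}\operatorname{tr}\big(\tau_k(xy)\Gamma_x\Gamma_y-1\big)=-\tfrac12\delta_{xy}^2 .\tag{IV.5}$$
With $\Gamma=\bigoplus_x\Gamma_x$, put
$$X=T(J,u^{(k)})\otimes1,\qquad Y^\circ=\Gamma\,(T(J,v)\otimes1)\,\Gamma .$$
Then $Y^\circ_{xy}=X_{xy}\,\tau_k(xy)\Gamma_x\Gamma_y$. Let $Y$ agree with $X$ on the bonds of $S_k$ and with $Y^\circ$ elsewhere.

The configurations $u$ and $u^{(k)}$ differ only on $\bigcup_{j<k}S_j$, and $Y-Y^\circ$ has rank at most $2K|S_k|$. Since $\int|\phi_\mu'|\le C\mu$, (II.4) gives
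$$\Delta_J^v[\phi_\mu]\ge K^{-1}\big(\operatorname{Tr}\phi_\mu(Y)-\operatorname{Tr}\phi_\mu(X)\big)-C\mu\sum_{j\le k}|S_j| .\tag{IV.6}$$
By (IV.2), the last term has average at most $C\mu^{1/3}n$.

**A Convexity Bound.** Set $\phi_\mu'(0)=0$ and $\chi=\mathbf 1_{[-\mu,\mu]}$. For real $r,t$,
$$\phi_\mu(t)-\phi_\mu(r)\ge\phi_\mu'(r)(t-r)-C\mu^{-1}\big(\chi(r)+\chi(t)\big)(t-r)^2 .$$
Indeed, both sides vanish if $\chi(r)=\chi(t)=0$. Otherwise one uses the convexity of $\phi_\mu(t)+Ct^2/\mu$.

As in the proof of Klein's inequality, let $r$ and $t$ be eigenvalues of $X$ and $Y$, multiply by the squared overlap of the eigenvectors, and sum. The result is
$$\operatorname{Tr}\phi_\mu(Y)-\operatorname{Tr}\phi_\mu(X)\ge\operatorname{Tr}\phi_\mu'(X)(Y-X)-\frac C\mu\operatorname{Tr}\big(\chi(X)+\chi(Y)\big)(Y-X)^2 .$$

Let $w=\sum_{j=k}^{M-1}4^{-j}\mathbf 1_{B_j}$. Outside $S_k$, (IV.3) gives $\delta_{xy}^2\le C\min\{w(x),w(y)\}$. The first identity in (IV.5) therefore yields $(Y-X)^2\le Cw$ as operators. The block $\phi'_\mu(X)_{yx}$ is a scalar of modulus at most $C(\rho_X(x)\rho_X(y))^{1/2}$, so the second identity in (IV.5) bounds the linear term. Together,
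$$K^{-1}\big(\operatorname{Tr}\phi_\mu(Y)-\operatorname{Tr}\phi_\mu(X)\big)\ge-\frac C\mu\sum_{j=k}^{M-1}4^{-j}\sum_{x\in B_j}\big(\rho_X(x)+\rho_Y(x)\big).\tag{IV.7}$$

**The Sum over Scales.** Let $F$ be the set of corners of $V(u)\cup V(u^{(k)})$, so that $\mathbb E|F|\le Cn$. On $B_j$ one has $s\le C2^j$, and hence $w\le Cs^{-2}$. Also $\epsilon\le1/s$. Thus Proposition 3, for the configuration $u^{(k)}$, applies to both $X$ and $Y$ with $a=C$.

If $2^j\le1/\mu$, then $\mu^d|B_j^+|\le Cn$. Otherwise (IV.1) gives $\mathbb E|B_j^+|\le C\min\{L^d,4^jn\}$. So the average size of the right side of (IV.7) is at most
$$\frac C\mu\sum_{j\ge k}4^{-j}\Big(\mu^d\min\{L^d,4^jn\}+n\log\frac1\mu\Big)\le Cn\Big(\mu^{d-1}\log\big(2+L^d/n\big)+\mu^{1/3}\log\frac1\mu\Big).$$
With (IV.6), this proves the proposition. ∎

## V. Vortex-Free Ground States without Reflection Symmetry

**Theorem 8.** *For each $d\ge2$ there are positive constants $\gamma,C,\epsilon_0,L_0$ with the following property. Let $L\ge L_0$ be even, and let the couplings satisfy $|J_{(xy)}-1|\le\epsilon\le\epsilon_0$. Then every configuration $u$ with $n\ge1$ vortices satisfies*
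$$E(J,u)-E_{\rm free}(J)\ \ge\ n\Big(\gamma-C\epsilon^{d-1}\log\big(2+L^d/n\big)\Big).\tag{V.1}$$

*Proof.* We may assume $\epsilon>0$. Take $v$ from Proposition 7, and let $\mu\le\lambda\le1/2$. The function $f(t)=|t|-\phi_\lambda(t)$ is smooth. Propositions 2 and 4 give
$$\Delta_1^{u^*}[f]\ge(2\gamma_0-C\lambda^{1/2})\,n .$$
By the last statement of §II.3, replacing $u^*$ with $v$ changes the left side by at most $C_\lambda/L$.

Next replace the couplings $1$ with $J$. On $[-4d,4d]$ the function $f$ agrees with a smooth function of compact support. Its Fourier representation shows that each operator $f(T)$ changes by at most $C_\lambda\epsilon$ in norm. Use this bound at sites within distance $R=(d+1)\epsilon^{-1/(d+1)}$ of $V(u)$, and use (II.5) with $q=d+1$ elsewhere. Then
$$|\Delta_J^v[f]-\Delta_1^v[f]|\le C_\lambda n\,(\epsilon R^d+R^{-1})\le C_\lambda n\,\epsilon^{1/(d+1)} .$$

Since $|t|=f+(\phi_\lambda-\phi_\mu)+\phi_\mu$, Propositions 4 and 7 now give
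$$\frac2n\big(E(J,u)-E(J,v)\big)\ge2\gamma_0-C\lambda^{1/4}-C_\lambda\big(L^{-1}+\epsilon^{1/(d+1)}\big)-C\mu^{d-1}\log\big(2+L^d/n\big).$$
If $\mu=1/L$, the last term is at most $CL^{-1}\log L$ in size. Otherwise $\mu=\epsilon$. Choose $\lambda$ small, and then $\epsilon_0$ small and $L_0$ large. This proves (V.1) with $\gamma=\gamma_0/2$. ∎

**Corollary 9.** *Assume the hypotheses of Theorem 8, with $\epsilon_0$ sufficiently small.*

*(a) If $\epsilon^{d-1}\log L\le c$, then every minimizer is vortex-free, and $n$ vortices cost at least $\gamma n/2$.*

*(b) For every $L\ge L_0$, a minimizer has at most $L^d\exp(-c\,\epsilon^{1-d})$ vortices.*

*Proof.* Part (a) follows from $\log(2+L^d/n)\le C\log L$. For a minimizer the left side of (V.1) is at most zero. So $2+L^d/n\ge\exp(\gamma\epsilon^{1-d}/C)$, which gives (b). ∎

## VI. Vortices from Weak Perturbations

In this section $d=2$ and $0<\epsilon\le1$. We modulate the couplings so that low-energy modes run along concentric squares. A vortex at the center lowers the energy by about $1/r$ for the square of radius $r$, and the sum of these gains diverges.

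### VI.1 The Couplings

Let $j_0=\lceil C_0/\epsilon\rceil$, where $C_0$ is a large absolute constant, and let $j_1>j_0$. For $j_0\le j\le j_1$ put $w_j=2\lceil j/\epsilon\rceil$. For large $C_0$ one has $w_j^4\le2^j$.

Starting at $2^j$, place $\lfloor2^j/(2w_j)\rfloor$ consecutive intervals $[r-w_j,r+w_j]$ in $[2^j,2^{j+1}]$. Their centers $r$ are even. Define
$$h(x)=\tfrac\epsilon2\big(w_j-\big||x|-r\big|\big)$$
when $|x|$ lies in one of these intervals, and $h(x)=0$ otherwise.

Let $\Lambda_p$ be the set of sites with exactly $p$ odd coordinates. Set
$$J^*_{(xy)}=e^{h(y)-h(x)}\qquad\text{for }x\in\Lambda_p,\ y\in\Lambda_{p+1}.\tag{VI.1}$$
Then $|J^*_{(xy)}-1|\le\epsilon$. This is a lattice form of Witten's deformation [12]. The division of the sites into three types is the one used in Temperley's bijection [13].

Put $R=2^{j_1+1}$, and work for now on any torus with $L>4R$. The *string* consists of the bonds from $(a,0)$ to $(a,1)$ with $0\le a\le R$. Let $u'$ be $\bar u$ with its signs reversed on the string. It has two vortices, one at each end.

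### VI.2 A Diamagnetic Inequality

The matrix $T$ exchanges $\Lambda_1$ with $\Lambda_0\cup\Lambda_2$. So $-E$ is the trace of $\sqrt{T^2}$ on $\Lambda_0\cup\Lambda_2$. Denote the diagonal blocks of $T^2$ on $\Lambda_0$ and $\Lambda_2$ by $\mathcal L_0,\mathcal L_2$ for $\bar u$, and by $\mathcal L_0',\mathcal L_2'$ for $u'$.

An entry of $T^2$ between $\Lambda_0$ and $\Lambda_2$ is a sum over the two paths across a plaquette. By (VI.1) these paths have equal weights, and they cancel unless the plaquette is a vortex. The off-diagonal part thus vanishes for $\bar u$ and has rank at most four for $u'$. By (II.4) with $I=[0,64]$,
$$E(J^*,\bar u)-E(J^*,u')\ge\sum_{p=0,2}\Big(\operatorname{Tr}\sqrt{\mathcal L_p'}-\operatorname{Tr}\sqrt{\mathcal L_p}\Big)-32 .\tag{VI.2}$$
We evaluate each difference by the formula
$$\operatorname{Tr}\sqrt{\mathcal L'}-\operatorname{Tr}\sqrt{\mathcal L}=\frac1{2\sqrt\pi}\int_0^\infty\big(\operatorname{Tr}e^{-t\mathcal L}-\operatorname{Tr}e^{-t\mathcal L'}\big)\,t^{-3/2}dt .\tag{VI.3}$$

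The matrix $64-\mathcal L_p$ has non-negative entries, and $64-\mathcal L_p'$ has the same entries up to sign. Expanding the exponentials in these matrices writes the integrand as a sum over closed walks in which *every term is non-negative*. We may therefore discard walks.

Discard the term $p=2$. For $p=0$, keep only the walks that stay in one of the disjoint annuli
$$\mathcal A=\{x\in\Lambda_0:\big||x|-r\big|<w_j\}.$$
The walks in $\mathcal A$ give (VI.3) for the principal submatrices $\mathcal L_{\mathcal A}$ and $\mathcal L'_{\mathcal A}$ of $\mathcal L_0$ and $\mathcal L_0'$.

**Proposition 10.** *For large $C_0$, each annulus satisfies $\operatorname{Tr}\sqrt{\mathcal L'_{\mathcal A}}-\operatorname{Tr}\sqrt{\mathcal L_{\mathcal A}}\ge c/r$, with $c$ independent of $\epsilon$.*

*Proof.* Write $w=w_j$, and let $\psi=e^hf$ be supported in $\mathcal A$. The two quadratic forms are
$$\mathcal E(f)=\|T\psi\|^2=\sum_{y\in\Lambda_1}e^{2h(y)}\,|f(x)\mp f(x')|^2,$$
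where $x,x'$ are the neighbors of $y$ in $\Lambda_0$. The plus sign occurs only for $u'$, when the path $x,y,x'$ uses a bond of the string.

For $\bar u$, take $f=\mathbf 1_{\mathcal A}$. Then $\mathcal E(f)\le Cr$ and $\|\psi\|^2\ge4re^{\epsilon w}$. So $\mathcal L_{\mathcal A}$ has an eigenvalue at most $Ce^{-2j}$.

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\mathcal L'_{\mathcal A}$. Each shell $|x|=a$ of $\mathcal A$ is a cycle of $4a$ sites. Along it $h$ is constant and exactly one sign is reversed. Keeping only the terms of $\mathcal E$ within shells gives $\lambda_1\ge c/r^2$.

For $1\le m\le\sqrt r$, choose $4m$ horizontal or vertical *spokes* across $\mathcal A$ that cut each shell into arcs of at most $\ell=Cr/m$ sites. This is possible since $w\le r/m$. Suppose that $f$ vanishes at the $4m$ points where the spokes meet the shell $|x|=r$. Along a spoke, $h$ increases toward that shell. So the Schwarz inequality gives $|\psi(x)|^2\le w\,\mathcal E_{\rm spoke}$ at each site of the spoke, where the subscript indicates which terms of $\mathcal E$ are kept. On an arc that starts at this spoke,
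$$\sum_{\rm arc}|\psi|^2\le2\ell w\,\mathcal E_{\rm spoke}+2\ell^2\,\mathcal E_{\rm arc}.$$
There are fewer than $w$ shells, and $w^2\le\sqrt r\le r/m$. Summing over the arcs gives $\|\psi\|^2\le C(r/m)^2\mathcal E(f)$. By the min-max principle, $\lambda_{4m+1}\ge cm^2/r^2$.

Since $|\mathcal A|\le Cr^2$, these bounds imply $\lambda_m\ge c\sqrt m/r^2$ for every $m$. Hence there is an absolute constant $t_0$ such that $\operatorname{Tr}e^{-t\mathcal L'_{\mathcal A}}\le1/4$ for $t\ge t_0r^2$. For large $C_0$ the number $r^2e^{-2j}$ is small, so $\operatorname{Tr}e^{-t\mathcal L_{\mathcal A}}\ge1/2$ for $t\le2t_0r^2$. Restrict (VI.3) to $t_0r^2\le t\le2t_0r^2$ to conclude. ∎

### VI.3 Ground States with Vortices

**Theorem 11.** *Let $d=2$ and $0<\epsilon\le1$. There are a square $Q$ of side at most $\exp\exp(C/\epsilon)$, couplings $J^*$ on $Q$ with $|J^*_{(xy)}-1|\le\epsilon$, and $\delta>0$, with the following property. If $\Lambda$ contains a translate of $Q$ on which the couplings are within $\delta$ of $J^*$, then every minimizer has a vortex in that translate. The other couplings may be arbitrary in $[0,2]$.*

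*Proof.* By (VI.2) and Proposition 10,
$$E(J^*,\bar u)-E(J^*,u')\ge c\sum_{j=j_0}^{j_1}\frac1{w_j}-32\ge c\,\epsilon\log\frac{j_1}{j_0}-32 .$$
Choose $j_1=\lceil j_0e^{C/\epsilon}\rceil$ so that the right side is at least $4$. Then $R\le\exp\exp(C/\epsilon)$, with a larger $C$.

It remains to show that this gain is insensitive to the surroundings. There is a polynomial $p$ of degree at most $CR^2$ with
$$\int_{-8}^8|\operatorname{sgn}t-p'(t)|\,dt\le\frac1{R+1}.$$
To find it, replace $\operatorname{sgn}t$ by a smooth step of width $c/R$ and apply Jackson's theorem with $q=1$. Reversing the string changes $T$ by a matrix of rank at most $2(R+1)$. By (II.4), for any $J$ and $u$, the resulting changes in $E$ and in $-\frac12\operatorname{Tr}p(T)$ differ by at most $1$.

The change in $\operatorname{Tr}p(T)$ is a sum over closed walks that meet the string. It depends only on the couplings and on the gauge class of $u$ in the square $Q$ of radius $R+1+\deg p$, and it is continuous in those couplings.

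Suppose that $u$ has no vortex in $Q$, so that it is equivalent to $\bar u$ there. If $J=J^*$ on $Q$, reversing the string lowers $-\frac12\operatorname{Tr}p(T)$ by at least $3$. For small $\delta$ the decrease is still at least $2$. So $E$ decreases by at least $1$, and $u$ is not a minimizer. ∎

**Corollary 12 (Weak disorder).** *Let $d=2$ and $0<\epsilon\le\epsilon_0$. Let the couplings be independent, with a common distribution whose support is $[1-\epsilon,1+\epsilon]$. There is $\varrho>0$ such that, with probability tending to one as $L\to\infty$, every minimizer satisfies*
$$\varrho\le|V(u)|/L^2\le e^{-c/\epsilon}.$$

*Proof.* The upper bound is Corollary 9(b). For large $L$ the torus contains at least $cL^2/|Q|$ disjoint translates of $Q$. They satisfy the hypothesis of Theorem 11 independently, each with the same positive probability. The law of large numbers gives the lower bound. ∎

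## VII. Quantum Spin Ladders

### VII.1 The Hamiltonians

We recall the setting of [1, §§III–IV]. The ladder has top sites $1,\dots,2N$ and bottom sites $1',\dots,(2N)'$. The rungs have type $z$. The top bonds alternate between types $x$ and $y$, and each bottom bond has the type opposite to the bond above it. The closed ladder has two more bonds, which turn the legs into loops. The spin Hamiltonian is
$$H=-\sum_{(ij)}J_{(ij)}\,\sigma_i^{(ij)}\sigma_j^{(ij)},$$
where the superscript denotes the type of the bond.

Introduce Majoranas $b_j^x,b_j^y,b_j^z,c_j$ at each site. The fermionic Hamiltonian $\widetilde H$ is (II.1) with the conserved, commuting operators $u_{ij}=ib_i^{(ij)}b_j^{(ij)}$. Put $\gamma_j^5=b_j^xb_j^yb_j^zc_j$ and $P=\prod_j\frac12(1+\gamma^5_j)$. On the range of $P$ one has $\widetilde H=H$ and
$$\sigma_i^{(ij)}\sigma_j^{(ij)}=-u_{ij}\,ic_ic_j,\qquad\widetilde{\mathfrak B}(\mathfrak C)=i^{|\mathfrak C|+2}\prod_{(ij)\in\mathfrak C}\sigma_i^{(ij)}\sigma_j^{(ij)} .\tag{VII.1}$$
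Let $E_0$ and $\widetilde E_0$ be the ground-state energies of $H$ and $\widetilde H$.

Following Lieb and Loss [7], expand the determinant in cycles:
$$D_\omega(u)=\sum_{\mathcal F}Z_\omega(\mathcal F)\prod_{\mathfrak C\in\mathcal F}\Big(2\,\widetilde{\mathfrak B}(\mathfrak C)\prod_{(ij)\in\mathfrak C}J_{(ij)}\Big).\tag{VII.2}$$
Here $\mathcal F$ runs over families of disjoint unoriented loops. The factor $Z_\omega(\mathcal F)$ is the monomer-dimer partition function of the remaining sites, with weights $\omega$ and $J_{(ij)}^2$. It is positive for $\omega>0$.

### VII.2 Open Ladders

The open case is a direct application of the method of [7]. We include it because the closed case uses it.

**Proposition 13.** *On an open ladder whose couplings are all positive or all negative, every ground state of $H$ or $\widetilde H$ has $\widetilde{\mathfrak B}(\mathfrak C)=1$ for all loops.*

*Proof.* Each loop has even length and bounds a row of consecutive plaquettes. Its value is the product of their values. So all terms of (VII.2) are positive for vortex-free $u$, while for any other $u$ at least one term changes sign. By (II.2), the minimizers are exactly the vortex-free configurations. On an open ladder, $H$ and $\widetilde H$ have the same eigenvalues [1, Theorem 6]. Hence ground states of $H$ are ground states of $\widetilde H$. ∎

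### VII.3 Closed Ladders

Let $\beta$ and $\beta'$ be the values of $\widetilde{\mathfrak B}$ on the top and bottom legs, which are called big loops in [1]. The product of the values of all $2N$ plaquettes is $\beta\beta'$.

**Theorem 14.** *For every $N\ge2$ there are strictly positive couplings on the closed ladder such that $\widetilde E_0<E_0$. For these couplings, every ground state of $\widetilde H$ has a vortex on a plaquette, and every ground state of $H$ has $\beta=\beta'=-1$.*

*Proof.* We add weak closing couplings $J_{\rm t}$ and $J_{\rm b}$ to an open ladder with positive couplings. For vortex-free $u$ on the open ladder, (VII.2) gives
$$\det A\ge\prod_jJ_{(jj')}^2>0 .\tag{VII.3}$$
So $\widetilde H_u$ has a unique ground state. By Proposition 13, for small $J_{\rm t},J_{\rm b}$ the lowest levels of $\widetilde H$ are the ground states of those $\widetilde H_u$ for which $u$ is vortex-free on the open ladder. A fixed gap separates them from all other levels. They fall into four gauge classes, labeled by $(\beta,\beta')$.

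**The Energies.** Where $A$ is invertible, the energy is a smooth function of the couplings. Thus
$$E=E_{\rm open}-\alpha J_{\rm t}\beta-\alpha'J_{\rm b}\beta'+O(J_{\rm t}^2+J_{\rm b}^2),$$
with $\alpha,\alpha'$ continuous in the couplings of the open ladder. We claim that one can arrange $\alpha<0<\alpha'$.

First set these couplings to zero except on a spanning tree. The tree consists of the bottom leg, the top leg without the bond $(2\,3)$, and the rungs $(1\,1')$ and $(3\,3')$. It has a perfect matching, so $A$ is invertible. Adding one closing bond creates a single loop $\mathfrak C$. By (VII.2) and (II.2), the derivative of $E$ in that coupling is a negative multiple of $\widetilde{\mathfrak B}(\mathfrak C)$.

For the bottom bond, $\mathfrak C$ is the bottom leg, so $\alpha'>0$. For the top bond, $\mathfrak C$ is the top leg with the path $1,2,3$ replaced by $1,1',2',3',3$. These two paths have even length and together form a loop of value $1$. So the products of $u$ along them are opposite. Hence $\widetilde{\mathfrak B}(\mathfrak C)=-\beta$ and $\alpha<0$. Both signs persist when the missing couplings of the open ladder are made small and positive.

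Fix such couplings, and take $J_{\rm t}=2\delta/|\alpha|$ and $J_{\rm b}=\delta/\alpha'$ with $\delta>0$ small. Then
$$E=E_{\rm open}+\delta\,(2\beta-\beta')+O(\delta^2).\tag{VII.4}$$
The minimum occurs at $(\beta,\beta')=(-1,1)$, where the closing plaquette is a vortex. Thus $\widetilde E_0=E_{\rm open}-3\delta+O(\delta^2)$.

**The Projection.** Let $\mathcal P=\prod_j(-u_{jj'}\,ic_jc_{j'})$. For fixed $u$ this is, up to sign, the parity of the $c$ Majoranas. It equals $1$ in the ground state when only the rung couplings are present. By (VII.3), the ground state stays non-degenerate as the legs of the open ladder are turned on. It also does so for small $\delta$. So $\mathcal P=1$ in all four classes.

Now evaluate $\beta\beta'$ on the range of $P$ by (VII.1). The two sites of a rung contribute $\sigma^x\sigma^y=i\sigma^z$ and $\sigma^y\sigma^x=-i\sigma^z$, in some order. Therefore $\beta\beta'=\prod_j\sigma_j^z\sigma_{j'}^z=\mathcal P$ on this range.

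Both $\beta\beta'\mathcal P$ and the product of all the $\gamma_j^5$ are multiples of the product of all the Majoranas. Both equal $1$ on the range of $P$, so they coincide. Any other non-empty product of the $\gamma_j^5$ reverses some $u_{ij}$. Hence a normalized state $\Psi$ with definite $u$ and with $\mathcal P=1$ satisfies
$$\|P\Psi\|^2=2^{-4N}(1+\beta\beta').$$
Exactly the classes with $\beta=\beta'$ therefore give levels of $H$. By (VII.4) the lower of the two has $\beta=\beta'=-1$, and $E_0=E_{\rm open}-\delta+O(\delta^2)>\widetilde E_0$. ∎

## VIII. Conjecture

Let $\epsilon_d(L)$ be the supremum of those $\epsilon\le1$ for which all couplings within $\epsilon$ of $1$ have only vortex-free minimizers. Corollary 9 and Theorem 11 show that, for large even $L$,
$$\epsilon_d(L)\ge\frac{c}{(\log L)^{1/(d-1)}},\qquad\frac c{\log L}\le\epsilon_2(L)\le\frac C{\log\log L}.$$
In §VI, neighboring squares are a distance of order $\epsilon^{-1}\log r$ apart, which suppresses tunneling between them. We expect, but have not proved, that no pattern of couplings avoids this spacing.

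**Conjecture 15.** *The tolerance $\epsilon_2(L)$ is of order $1/\log\log L$.*

For $d\ge3$ we do not know whether $\epsilon_d(L)$ tends to zero.
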